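# Physical States of G/G Models beyond the Admissible Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BRST cohomology of the G/G model is computed for every simple group, every non-critical complex level and every irreducible matter representation of regular highest weight. The gauge sector is a Wakimoto module in any of its free field parametrizations. The answer is a finite sum of Kazhdan–Lusztig polynomials. At fixed gauge momentum all ghost numbers have the same parity, so the index counts the states exactly. The semi-infinite restriction of these representations to any standard Levi subalgebra is shown to be completely reducible. For $A_1^{(1)}$ the singular weights are solved as well. At negative level they carry pairs of physical states which the index misses.

## 1. Introduction

The BRST cohomology of a two dimensional model can be much larger than its set of primary fields. For minimal matter coupled to gravity, Lian and Zuckerman found classes at all ghost numbers [2]. The G/G models behave in a similar way [1,3]. Their chiral state space is the product of a matter representation of level $k$, a gauge sector of level $-k-2h^\vee$, and ghosts. The numerator of the matter character is an index for the cohomology, but it cannot detect states which cancel in pairs.

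Aharony, Ganor, Sonnenschein, Yankielowicz and Sochen [1] computed the cohomology for $A_1^{(1)}$ at $k+2=p/q>0$. They took the irreducible matter representations of spin $J_{r,s}$, with $1\le r\le p-1$ and $1\le s\le q$, and a Fock space in the gauge sector. Using the Bernard–Felder resolution [4], they found one relative class at each ghost number.

Related calculations and extensions to higher rank followed [5,6]. The problem reduces to the semi-infinite cohomology of a nilpotent loop algebra, which is known for integrable representations [7,8]. The closest later work is that of Arakawa [9]. He constructed free field resolutions of the $G$-integrable admissible representations and determined their semi-infinite restrictions to Levi subalgebras. Other coefficient modules were studied by Hwang [10], and Liu [11] related the $G$-integrable case at positive level to quantum group cohomology.

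An admissible weight is regular and is the highest weight in its integral Weyl orbit, so its character has the Weyl–Kac form. In the present work only regularity is kept, and no resolution is used. We obtain three results.

1. For any simple Lie algebra, any $k\ne-h^\vee$ and any regular highest weight, we find the number of physical states at each ghost number and gauge momentum. There is no cancellation in the index.
2. For the same representations, the semi-infinite restriction to a standard Levi subalgebra is completely reducible, and we determine the multiplicities.
3. For $A_1^{(1)}$ we treat every irreducible highest weight representation with $k\neq-2$. This includes the boundary $r=p$ of the Kac table, which ref. [1] left for further study.

Regularity cannot be dropped from the first result. For singular weights in higher rank we give a counterexample, but not the spectrum.

The main step is an exact sequence which describes how nilpotent cohomology changes when one root is reversed. It is built from the cubic Dirac operator [17,18]. For finite dimensional algebras and the standard polarization, the relation of this operator to Kazhdan–Lusztig polynomials is due to Huang and Xiao [19]. The recursion we obtain has counterparts in Dyer's work on reflection orders [20] and in Patimo's wall crossing formula [21] for Braden's hyperbolic localization [22]. At negative integral level one would expect our formula from that geometry. The algebraic argument below covers all non-critical levels at once.

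Section 2 fixes notation and states the known results that we use. Section 3 reduces the BRST complex to a family of finite complexes, and section 4 compares neighbouring members of the family. The spectrum is derived in section 5 and the Levi restriction in section 6. Section 7 works out $A_1^{(1)}$, and section 8 lists open questions. A homological lemma is proved in the appendix.

## 2. The G/G complex and the representation theory of $\hat{\mathfrak g}$

Let $\mathfrak g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak h$. Let $\hat{\mathfrak g}=\hat{\mathfrak n}_-\oplus\hat{\mathfrak h}\oplus\hat{\mathfrak n}_+$ be its affinization, with loop variable $\zeta$ and Weyl vector $\rho$. Throughout, $t=k+h^\vee\neq0$. We write $\bar\mu$ for the finite part of a weight, and $w\cdot\mu=w(\mu+\rho)-\rho$. The relation $\mu\le\lambda$ means that $\lambda-\mu$ is a sum of positive roots.

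The derivation in $\hat{\mathfrak h}$ acts as $-L_0$. Highest weights then satisfy
$$|\mu+\rho|^2=|\rho|^2 ,\tag{2.1}$$
and any weight obeying this equation is called *on shell*. The matter sector is the irreducible module $L(\lambda)$ of level $k$.

**The gauge sector.** Let $R$ be any system of positive roots of $\mathfrak g$, and let $\mathfrak n_{\pm R}$ be the corresponding nilpotent subalgebras. There is a Wakimoto module $\mathcal F_R(\nu)$, with the character of the Verma module $M(\nu)$, in which the currents of $\mathfrak n_{-R}$ involve only the $\beta\gamma$ fields. It satisfies [6,7]
$$H^{\frac\infty2+i}\big(\mathfrak n_{-R}[\zeta^{\pm1}]\oplus\zeta\mathfrak h[\zeta],\ \mathcal F_R(\nu)\big)=\delta_{i,0}\,\mathbb C_\nu .\tag{2.2}$$
The parametrization of the $I$ sector in section 3 of ref. [1] corresponds to the standard $R$.

For $\mu$ on shell and of level $k$, we consider the BRST charge $Q$ on
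$$L(\lambda)\otimes\mathcal F_R(-\mu-2\rho)\otimes\mathcal F_{\rm ghost}.$$
Its cohomology is denoted $H_{\rm abs}(\lambda,\mu)$. The relative cohomology $H_{\rm rel}(\lambda,\mu)$ is computed on the states killed by the Cartan zero modes of the antighosts and of the total currents. Ghost number zero is assigned to the ghost vacuum killed by the Cartan antighost zero modes and by all ghost and antighost modes whose weight is a positive root. This vacuum has weight $2\rho$. For $A_1^{(1)}$ it is the state $\chi_0^+|0\rangle$ of ref. [1].

**The matter sector.** Let $W_\lambda$ be the Coxeter group generated by the reflections $s_\beta$ in real roots with $\langle\lambda+\rho,\beta^\vee\rangle\in\mathbb Z$. Let $\ell$ be its length function, and put $\Lambda=W_\lambda\cdot\lambda$. Define
$$\pi_{\lambda,\mu}(v)=\sum_i v^i\dim H^i(\hat{\mathfrak n}_+,L(\lambda))_\mu=\sum_i v^i\dim{\rm Ext}^i_{\mathcal O}(M(\mu),L(\lambda)).$$
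By the linkage principle, this vanishes for $\mu\notin\Lambda$ [24].

The weight $\lambda$ is *regular* if $(\lambda+\rho,\beta)\ne0$ for every real root $\beta$. Then $W_\lambda$ acts freely on $\Lambda$, and $\Lambda$ has a lowest or a highest element $\lambda_0$ [12]. Write $\lambda=x\cdot\lambda_0$ and $\mu=y\cdot\lambda_0$. The cohomological form of the Kazhdan–Lusztig theorem is
$$\pi_{\lambda,\mu}(v)=\begin{cases}v^{\ell(x)-\ell(y)}P_{y,x}(v^{-2}),&\lambda_0\text{ lowest},\\[2pt] v^{\ell(y)-\ell(x)}Q_{x,y}(v^{-2}),&\lambda_0\text{ highest}.\end{cases}\tag{2.3}$$
Here $P_{y,x}$ are the Kazhdan–Lusztig polynomials of $W_\lambda$. The inverse polynomials are defined by $\sum_z(-1)^{\ell(z)-\ell(x)}Q_{x,z}P_{z,y}=\delta_{x,y}$.

For integral weights, eqn. (2.3) is Vogan's form of the theorem in the finite case [13]. In the affine case, for both signs of the level, it is contained in Theorem 3.3 of ref. [15], which rests on refs. [12,14]. The non-integral case follows from Fiebig's theorem [16]. A regular non-critical block, with its labelled Verma and irreducible modules, depends only on the Coxeter system $W_\lambda$ and on whether $\lambda_0$ is lowest or highest. Since $W_\lambda$ is a product of finite or affine Weyl groups, the block is equivalent to an integral block of a direct sum of finite or untwisted affine algebras. The Künneth formula then gives eqn. (2.3).

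For regular $\lambda$, define $\epsilon(w\cdot\lambda)=\ell(w)\bmod2$. Every reflection in $W_\lambda$ changes $\epsilon$. By eqn. (2.3), only powers $v^i$ with $i\equiv\epsilon(\mu)$ occur in $\pi_{\lambda,\mu}$.

## 3. Polarizations and the BRST cohomology with a Fock space

Choose a basis $e_a$, $a\in A$, of $\hat{\mathfrak n}_+$ consisting of root vectors, with roots $\beta_a$. Let $f_a$ be the dual basis of $\hat{\mathfrak n}_-$.

Fix a lexicographic order $\prec$ on the rational span of the finite roots, such that $R$ is the set of roots $\succ0$. Order $A$ by the slopes $\bar\beta_a/{\rm ht}\,\beta_a$, and call this order $\prec$ too. Two slopes agree only for proportional roots. Ties therefore occur only among the imaginary roots, and we break them arbitrarily.

A *cut* is an initial segment $\Sigma\subset A$. It defines the two spaces
$$\mathfrak n_\Sigma={\rm span}\{f_a\ (a\in\Sigma),\ e_a\ (a\notin\Sigma)\},\qquad \mathfrak n^\Sigma={\rm span}\{e_a\ (a\in\Sigma),\ f_a\ (a\notin\Sigma)\}.$$
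Both are subalgebras. To see this, put $\omega(x,y,z)=([x,y],z)$. On root vectors, the only non-zero values up to permutation are $\omega(e_a,e_b,f_c)$ and $\omega(f_a,f_b,e_c)$ with $\beta_c=\beta_a+\beta_b$. The roots $\beta_a,\beta_b$ are then not proportional, so $c$ lies strictly between $a$ and $b$. Hence $\omega$ vanishes on each of the two spaces. They are also isotropic, so their brackets have no component in $\hat{\mathfrak h}$.

For $x,y\in\hat{\mathfrak n}_-\oplus\hat{\mathfrak n}_+$ introduce fermions with $\{\psi(x),\psi(y)\}=(x,y)$. Let $S$ be their Fock space, built on a vacuum of weight zero which is killed by all $\psi(e_a)$. The weight spaces $C(\mu)$ of $C=L(\lambda)\otimes S$ are finite dimensional, and vanish unless $\mu\le\lambda$.

Let $x_i$ run over the $e_a$ and $f_a$, with dual basis $x^i$. The cubic Dirac operator is
$$D=\sum_i x_i\,\psi(x^i)-\frac16\sum_{i,j,l}\omega(x_i,x_j,x_l)\,\psi(x^i)\psi(x^j)\psi(x^l).\tag{3.1}$$
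The three roots in a cubic term are non-zero and add up to zero. No two of them are opposite, so there is no ordering ambiguity. The operator preserves weights, and its square is [17,18]
$$D^2\big|_{C(\mu)}=\tfrac12\big(|\lambda+\rho|^2-|\mu+\rho|^2\big).\tag{3.2}$$

Neither $C$ nor $D$ depends on a cut. A cut supplies a ghost number: the creation operator $\psi(f_a)$ has degree $-1$ if $a\in\Sigma$, and $+1$ otherwise. Let $y_a$ be the above basis of $\mathfrak n_\Sigma$, and $y^a$ the dual basis of $\mathfrak n^\Sigma$. Then $c^a=\psi(y^a)$ has degree $+1$ and $b_a=\psi(y_a)$ has degree $-1$.

Since $\omega$ vanishes on both subalgebras, $D$ has no $ccc$ or $bbb$ terms. Thus $D=d_\Sigma+\partial_\Sigma$, with degrees $+1$ and $-1$, where
$$d_\Sigma=\sum_a y_ac^a-\frac12\sum_{a,b,c}\omega(y_a,y_b,y^c)\,c^ac^bb_c .$$
This is the semi-infinite differential of $\mathfrak n_\Sigma$. Let $H^i_\Sigma(\mu)$ be its cohomology on $C(\mu)$, and put $p_\Sigma(\mu)=\sum_iv^i\dim H^i_\Sigma(\mu)$.

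By eqn. (3.2), $\{d_\Sigma,\partial_\Sigma\}$ is a non-zero scalar off shell. Therefore
$$H_\Sigma(\mu)=0\quad\text{for }\mu\text{ off shell}.\tag{3.3}$$
The two extreme cuts give the cohomology of $\hat{\mathfrak n}_+$ and the homology of $\hat{\mathfrak n}_-$. The contravariant form on $L(\lambda)$ makes them dual, so
$$p_\emptyset(\mu)=\pi_{\lambda,\mu}(v),\qquad p_A(\mu)=\pi_{\lambda,\mu}(v^{-1}).\tag{3.4}$$

The physical states belong to the intermediate cut $\Sigma_R=\{a:\bar\beta_a\preceq0\}$, for which $\mathfrak n^{\Sigma_R}$ is the algebra in eqn. (2.2). This is the reduction theorem of refs. [2,6]. We repeat the argument in our conventions.

The total $L_0$ and the total Cartan charges are $Q$-exact, so we may restrict to their common kernel. Separating the ghosts of $\mathfrak n_{\Sigma_R}$ from those of $\mathfrak n^{\Sigma_R}$ writes this finite dimensional kernel as
$$\bigoplus_\nu C(\nu)\otimes\big(\mathcal F_R(-\mu-2\rho)\otimes S\big)_{-\nu-2\rho}\otimes{\textstyle\bigwedge}\mathfrak h^* .$$
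Extend $\prec$ to the affine root lattice by comparing finite parts first and declaring $-\delta$ positive. All roots of $\mathfrak n_{\Sigma_R}$ are then positive.

The terms of $Q$ which preserve $\nu$ are $d_{\Sigma_R}$ on the first factor and the differential of eqn. (2.2) on the second. Every other term either lets one subalgebra act on the other module, or is cubic with one ghost from each subalgebra. Each such term shifts $\nu$ by a root of $\mathfrak n^{\Sigma_R}$, and so lowers it for $\prec$. By eqn. (2.2), the first page of the resulting spectral sequence sits at the single value $\nu=\mu$. The sequence collapses, and
$$H^i_{\rm rel}(\lambda,\mu)\simeq H^i_{\Sigma_R}(\mu),\qquad H_{\rm abs}(\lambda,\mu)\simeq H_{\rm rel}(\lambda,\mu)\otimes{\textstyle\bigwedge}\mathfrak h^*.\tag{3.5}$$

## 4. Reversing one root

In this section $\lambda$ may be singular. Let $\mu$ be on shell, so that $D^2=0$ on $C(\mu)$. Write $C^i_\Sigma(\mu)$ for the states of ghost number $i$, and put
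$$\mathcal C^i_\Sigma(\mu)=C^i_\Sigma(\mu)\oplus C^{i-2}_\Sigma(\mu)\oplus C^{i-4}_\Sigma(\mu)\oplus\cdots .$$
Then $D$ maps $\mathcal C^i_\Sigma$ to $\mathcal C^{i+1}_\Sigma$. Call its cohomology $\mathcal H^i_\Sigma(\mu)$. It vanishes for $i\ll0$.

The inclusion $u:\mathcal C_\Sigma^{i-2}\to\mathcal C_\Sigma^i$ is a chain map with cokernel $(C,d_\Sigma)$. We get an exact sequence
$$\cdots\to H_\Sigma^{i-1}\to\mathcal H_\Sigma^{i-2}\xrightarrow{\ u\ }\mathcal H_\Sigma^i\to H_\Sigma^i\to\mathcal H_\Sigma^{i-1}\xrightarrow{\ u\ }\mathcal H_\Sigma^{i+1}\to\cdots\tag{4.1}$$

Now fix $a\in A$ and take the neighbouring cuts $\Sigma=\{b\prec a\}$ and $\Sigma'=\{b\preceq a\}$. Write $\beta=\beta_a$, $\psi=\psi(f_a)$ and $\psi^*=\psi(e_a)$. Let $B\subset C$ be the kernel of $\psi^*$, so that
$$C(\nu)=B(\nu)\oplus\psi B(\nu+\beta).$$
The two ghost numbers agree on $B$. The operator $\psi$ has degree $+1$ for $\Sigma$ and $-1$ for $\Sigma'$.

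No term of eqn. (3.1) contains both $\psi$ and $\psi^*$. Hence
$$D=d_0+\partial_0+\psi E+\psi^*F ,$$
where $d_0,\partial_0,E,F$ contain neither of them, and $d_0,\partial_0$ have degrees $\pm1$. A term of $E$ of degree $g$ gives a term of $D$ of degree $g+1$ for $\Sigma$ and $g-1$ for $\Sigma'$. Both must be $\pm1$, so $g=0$. The same holds for $F$.

It follows that $d_\Sigma=d_0+\psi E$. Its nilpotency says that $d_0^2=0$ and that $E$ commutes with $d_0$. Let $Y^i(\nu)$ be the cohomology of $d_0$ on $B(\nu)$. For every weight $\nu$ we obtain an exact sequence
$$\cdots\to H^i_\Sigma(\nu)\to Y^i(\nu)\xrightarrow{\ E\ }Y^i(\nu+\beta)\to H^{i+1}_\Sigma(\nu)\to\cdots\tag{4.2}$$

Apply it along the ray $\nu=\mu+m\beta$, $m=1,2,\dots$. Such a weight is on shell only if
$$2(\mu+\rho,\beta)+m(\beta,\beta)=0.$$
For imaginary $\beta$ this never happens, because $t\ne0$. For real $\beta$ it happens only at $\nu=s_\beta\cdot\mu$. We say that $\beta$ *raises* $\mu$ if $\beta$ is real and $s_\beta\cdot\mu$ lies on the ray.

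At all other points of the ray, eqns. (3.3) and (4.2) show that $E$ is an isomorphism. Far along the ray $B(\nu)=0$. Descending from there, we find
$$Y^i(\mu+\beta)\simeq\begin{cases}H^i_\Sigma(s_\beta\cdot\mu)&\text{if }\beta\text{ raises }\mu,\\0&\text{otherwise.}\end{cases}\tag{4.3}$$

Passing from $\Sigma$ to $\Sigma'$ lowers ghost numbers by $0$ or $2$. Therefore $\mathcal C_\Sigma(\mu)$ is a subcomplex of $\mathcal C_{\Sigma'}(\mu)$, and the inclusion commutes with $u$. In degree $i$ the quotient is $\psi B^{i+1}(\mu+\beta)$. For $\phi\in B^{i+1}(\mu+\beta)$ we have
$$D(\psi\phi)=-\psi\,d_0\phi-\psi\,\partial_0\phi+F\phi ,$$
and the last two terms lie in $\mathcal C^{i+1}_\Sigma$. The cohomology of the quotient is thus $Y^{i+1}(\mu+\beta)$. We arrive at the exact sequence
$$\cdots\to X^{i-1}\to\mathcal H^i_\Sigma(\mu)\to\mathcal H^i_{\Sigma'}(\mu)\to X^i\to\cdots,\qquad X^i=\begin{cases}H^{i+1}_\Sigma(s_\beta\cdot\mu)&\text{if }\beta\text{ raises }\mu,\\0&\text{otherwise.}\end{cases}\tag{4.4}$$
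If $X=0$, then eqn. (4.1) and the five lemma give $H_\Sigma(\mu)\simeq H_{\Sigma'}(\mu)$.

For a fixed $\mu$, only the finitely many indices $a_1\prec\dots\prec a_n$ with $\beta_{a_j}\le\lambda-\mu$ can be excited in $C(\mu)$. The ghost number on $C(\mu)$ depends only on how many of them lie in the cut. Any two cuts are therefore connected by finitely many sequences (4.4).

A root which raises a weight $\mu\le\lambda$ has its reflection in $W_\lambda$. Induction on the height of $\lambda-\mu$, starting each time from the cut $\emptyset$, gives
$$H_\Sigma(\mu)=0\quad\text{for all }\Sigma\text{ and all }\mu\notin\Lambda.\tag{4.5}$$

## 5. Irreducible representations and the physical states

Let $\lambda$ be regular. For $\mu\in\Lambda$, call a degree $i$ *good* if $i\equiv\epsilon(\mu)$, and *bad* otherwise. We show that $H_\Sigma(\mu)$ vanishes in bad degrees for every cut. The proof is by induction on the height of $\lambda-\mu$.

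Write $H_j$ and $\mathcal H_j$ for the cohomologies at $\mu$ when the cut contains exactly $j$ of the indices $a_1,\dots,a_n$. By eqns. (2.3) and (3.4), $H_0$ and $H_n$ vanish in bad degrees. A reflection changes $\epsilon$, so by the induction hypothesis every $X$ in eqn. (4.4) vanishes in bad degrees too. Consequently the map
$$\mathcal H^i_{j-1}\to\mathcal H^i_j$$
is surjective for bad $i$ and injective for good $i$.

First start from $j=0$. For bad $i$, eqn. (4.1) shows that $u:\mathcal H_0^{i-2}\to\mathcal H_0^i$ is surjective. These groups vanish for $i\ll0$, so $\mathcal H_0$ vanishes in all bad degrees. By the surjectivity above, so does every $\mathcal H_j$.

Next start from $j=n$. For good $i$ we have $H_n^{i-1}=0$, so $u$ is injective on $\mathcal H_n$. Every $\mathcal H_j$ embeds in $\mathcal H_n$ compatibly with $u$. Hence $u$ is injective on every $\mathcal H_j$.

Eqn. (4.1) now gives
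$$H^i_j\simeq\mathcal H^i_j/u\,\mathcal H_j^{i-2}.\tag{5.1}$$
This vanishes in bad degrees, and the induction is complete.

The same argument counts the states. By eqn. (5.1), the Poincaré series of $\mathcal H_\Sigma(\mu)$ is $p_\Sigma(\mu)/(1-v^2)$. By parity, eqn. (4.4) breaks into short exact sequences. If $\beta$ raises $\mu$, we get
$$p_{\Sigma'}(\mu)=p_\Sigma(\mu)+(v^{-1}-v)\,p_\Sigma(s_\beta\cdot\mu),\tag{5.2}$$
and otherwise $p_{\Sigma'}(\mu)=p_\Sigma(\mu)$. Iterating down to the empty cut yields
$$p_\Sigma(\mu)=\sum_{r\ge0}\ \sum_{b_1\succ\dots\succ b_r}(v^{-1}-v)^r\;\pi_{\lambda,\mu_r}(v).\tag{5.3}$$
Here all $b_j$ lie in $\Sigma$, we put $\mu_0=\mu$ and $\mu_j=s_{\beta_{b_j}}\cdot\mu_{j-1}$, and each $\beta_{b_j}$ must raise $\mu_{j-1}$. Only $\mu_r\le\lambda$ contributes, so the sum is finite.

At $v=1$ only the term $r=0$ survives. The total dimension is therefore $N(\mu)=\pi_{\lambda,\mu}(1)$ for every cut.

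The derivative of eqn. (5.3) at $v=1$ is $\pi'_{\lambda,\mu}(1)-2\sum_{a\in\Sigma}N(s_{\beta_a}\cdot\mu)$, where the sum is restricted to roots which raise $\mu$. For $\Sigma=A$ it must equal $-\pi'_{\lambda,\mu}(1)$, by eqn. (3.4). Eliminating $\pi'$, and with the same restriction on the sums, we obtain
$$\sum_i i\,\dim H^i_\Sigma(\mu)=\sum_{a\notin\Sigma}N(s_{\beta_a}\cdot\mu)-\sum_{a\in\Sigma}N(s_{\beta_a}\cdot\mu).\tag{5.4}$$
When $N(\mu)=1$, this is the ghost number of the single state.

Together with eqns. (3.5) and (4.5), this proves the main result.

**Theorem 1.** *Let $\mathfrak g$ be simple, $k\neq-h^\vee$, and $\lambda$ a regular weight of level $k$. Let $R$ be any positive system of $\mathfrak g$.*

*(a) $H^i_{\rm rel}(\lambda,\mu)$ vanishes unless $\mu=w\cdot\lambda$ with $w\in W_\lambda$ and $i\equiv\ell(w)\bmod 2$.*

*(b) Its Poincaré polynomial is given by eqns. (5.3) and (2.3), with $\Sigma=\Sigma_R$. The absolute cohomology is $H_{\rm rel}\otimes\bigwedge\mathfrak h^*$.*

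*(c) The number of relative states at $\mu$ is $P_{y,x}(1)$ or $Q_{x,y}(1)$, in the two cases of eqn. (2.3). It does not depend on $R$. It equals the absolute value of the index, which is the coefficient of $e^\mu$ in ${\rm ch}\,L(\lambda)\prod_a(1-e^{-\beta_a})$.*

For large good $i$, the group $\mathcal H^i_\Sigma(\mu)$ is the cohomology of $D$ on $C(\mu)$. By eqn. (5.1), the state spaces of the different free field parametrizations are thus associated graded spaces of one and the same vector space.

**Dominant weights.** Suppose that $\lambda$ is regular and highest in its orbit. This includes all admissible weights, whether $G$-integrable or not. Since $Q_{e,y}=1$, there is exactly one state for each element of $W_\lambda$. By eqn. (5.4), its ghost number is the number of raising roots with $\bar\beta\in R$, minus the number with $\bar\beta\in-R$. This is the semi-infinite length of refs. [7,9].

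**Several states at one momentum.** Take $\mathfrak g=sl(4)$ at irrational level, with $\bar\lambda+\bar\rho=(3,4,1,2)$ and $\bar\mu+\bar\rho=(1,3,2,4)$. Only finite roots enter. Since $P_{1324,3412}(q)=1+q$, the standard $R$ gives $v+v^3$, that is, states at ghost numbers 1 and 3. Reflecting $R$ in the first simple root adds the term $(v^{-1}-v)v^2$, which comes from the weight $(3,1,2,4)$. The polynomial becomes $2v$, so both states now have ghost number 1.

**Failure for a singular weight.** Take $\mathfrak g=sl(3)$ at any non-critical level, with $\bar\lambda+\bar\rho=(1,0,0)$ and $\mu=\lambda-\alpha_1-\alpha_2$. In this range of weights, $L(\lambda)$ agrees with $M(\lambda)/M(\lambda-\alpha_1)$. Hence $H_\emptyset(\mu)=0$, while $\lambda-\alpha_1$ carries one class of degree 1.

Let $R=\{\alpha_1,\alpha_1+\alpha_2,-\alpha_2\}$. The only relevant root in $\Sigma_R$ is $\alpha_2$, which raises $\mu$ to $\lambda-\alpha_1$. By eqn. (4.4), $\mathcal H_{\Sigma_R}(\mu)$ is one dimensional and lies in degree 0. Eqn. (4.1) then gives two physical states, of ghost numbers 0 and 1, although the index is zero.

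## 6. The restriction to a Levi subalgebra

Let $\mathfrak l\oplus\mathfrak m$ be a standard parabolic subalgebra of $\mathfrak g$, with nilradical $\mathfrak m$, and let $\lambda$ be regular. Let $K$ be the semi-infinite complex of $\mathfrak m[\zeta^{\pm1}]$ with coefficients in $L(\lambda)$.

The matter and ghost currents make $K$ a complex of modules over the affinization $\hat{\mathfrak l}$. The level is the invariant form $t(\ ,\ )-\frac12\kappa_{\mathfrak l}$, where $\kappa_{\mathfrak l}$ is the Killing form of $\mathfrak l$. It is non-critical on each simple factor and non-degenerate on the centre. The shifted reflections of $\hat{\mathfrak l}$ coincide with the corresponding ones of $\hat{\mathfrak g}$, because $\bar\rho-\bar\rho_{\mathfrak l}$ is orthogonal to the roots of $\mathfrak l$.

Let $\hat{\mathfrak n}^{\mathfrak l}_\pm$ be the triangular parts of $\hat{\mathfrak l}$. Call a complex of $\hat{\mathfrak l}$-modules *even* if its $\hat{\mathfrak n}^{\mathfrak l}_+$-hypercohomology and its $\hat{\mathfrak n}^{\mathfrak l}_-$-hyperhomology both occur only at weights $\mu\in\Lambda$, and only in degrees $\equiv\epsilon(\mu)$.

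The complex $K$ is even. To see this, choose a rational coweight $\eta$ which vanishes on the roots of $\mathfrak l$ and is positive on those of $\mathfrak m$. Use $\eta$ as the first coordinate of the order $\prec$. Then
$$\Sigma_+=\{a:\eta(\bar\beta_a)<0\},\qquad\Sigma_-=\{a:\eta(\bar\beta_a)\le0\}$$
are cuts, and $\mathfrak n_{\Sigma_\pm}=\hat{\mathfrak n}^{\mathfrak l}_\pm\ltimes\mathfrak m[\zeta^{\pm1}]$. The complexes $(C,d_{\Sigma_\pm})$ are therefore the total complexes which compute the hypercohomology and hyperhomology of $K$. Section 5 and eqn. (4.5) apply to both.

For $\nu\in\Lambda$, the irreducible module $L_{\mathfrak l}(\nu)$ placed in a degree $i\equiv\epsilon(\nu)$ is even as well. It is the product of a Heisenberg Fock space and of regular irreducible modules for the simple factors. The claim follows from eqns. (2.3) and (3.4) for those factors, and the Künneth formula.

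We show in the appendix that, down to any fixed depth below $\lambda$, these two facts force $K$ to be quasi-isomorphic to a direct sum of such shifted irreducible modules. It is also shown there that the cohomology modules of $K$ are then completely reducible. Taking $\hat{\mathfrak n}^{\mathfrak l}_+$-cohomology of the direct sum gives the multiplicities.

**Theorem 2.** *For regular $\lambda$ of non-critical level,*
$$H^{\frac\infty2+i}\big(\mathfrak m[\zeta^{\pm1}],L(\lambda)\big)\simeq\bigoplus_{\nu\in\Lambda,\ \epsilon(\nu)\equiv i}L_{\mathfrak l}(\nu)^{\oplus m_{i,\nu}} .$$
*The multiplicities are the unique solution of the unitriangular system*
$$\sum_{i,\nu}m_{i,\nu}\,v^i\,\pi^{\mathfrak l}_{\nu,\mu}(v)=p_{\Sigma_+}(\mu),$$
*where $\pi^{\mathfrak l}$ is the polynomial of section 2 for $\hat{\mathfrak l}$, and the right hand side is given by eqn. (5.3).*

For $G$-integrable admissible $\lambda$, this is Arakawa's semi-infinite Borel–Weil theorem [9].

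## 7. Physical states in the $A_1^{(1)}$ case

Let $J$ and $I$ be the spins of the matter and gauge sectors, and let $R=\{\alpha\}$. Put $t=k+2$, $x=2J+1$ and $x'=-(2I+1)$. Then $x=(\lambda+\rho,\alpha)$ and $x'=(\mu+\rho,\alpha)$. There is always exactly one relative state at $I=-J-1$, with ghost number $G=0$. We list the others.

The positive real roots are $-\alpha+n\delta$ with $n\ge1$, and $\alpha-n\delta$ with $n\le0$. In both cases the reflection is $x'\to2nt-x'$, and it belongs to $W_\lambda$ when $x-nt\in\mathbb Z$. The real roots in $\Sigma_R$ are those with $n\ge1$, ordered by increasing $n$.

If no $n$ satisfies this condition, there is no further state. If exactly one does, there is a further state precisely when its reflection lowers $\lambda$. By eqn. (5.4), it has $G=-1$ for $n\ge1$ and $G=1$ for $n\le0$.

In the remaining case $t=\pm p/q$ with $p,q$ coprime and positive. The allowed $n$ form a class $n_0+q\mathbb Z$, with $-q<n_0\le0$. Introduce
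$$z=\frac{x-n_0t}{qt},\qquad y=\frac{x'-n_0t}{qt}.$$
The reflections become $y\to2m-y$ with $m\in\mathbb Z$, and $\Sigma_R$ contains the walls $m\ge1$. A wall $m\ge1$ raises $y$ when $t(y-m)>0$. A wall $m\le0$ raises $y$ when $t(y-m)<0$. By eqn. (4.5), states occur only for $y\in\pm z+2\mathbb Z$.

For $t>0$, no wall of $\Sigma_R$ raises a point $y\le1$, and no wall outside $\Sigma_R$ raises a point $y\ge0$. Section 4 then gives
$$H_{\Sigma_R}(y)=H_\emptyset(y)\ \ (y\le1),\qquad H_{\Sigma_R}(y)=H_A(y)\ \ (y\ge0).\tag{7.1}$$

**Regular weights, $z\notin\mathbb Z$.** Put $a=\lfloor z\rfloor$ and $b=\lfloor y\rfloor$. The orbit has one point for each integer $b$, and the corresponding Weyl group element has length $|b|$. All non-zero Kazhdan–Lusztig polynomials of the infinite dihedral group equal 1, and so do their inverses.

For $t>0$ there is thus one state for each $|b|>|a|$, and eqn. (7.1) gives its ghost number.

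For $t<0$ there is one state for each $|b|<|a|$. The raising reflections lead to the labels $b'\not\equiv b \pmod 2$ with $|b'|>|b|$, and they lie in $\Sigma_R$ exactly when $b'>0$. In eqn. (5.4) the terms $\pm b'$ with $|b'|<|a|$ cancel. Only $b'=a$ can remain, and it does when $a-b$ is odd.

**Singular weights, $z\in\mathbb Z$.** The Verma modules of the orbit form a chain, each being the maximal proper submodule of the preceding one [1,25]. If $t<0$ and $z\in\{0,1\}$, then $\lambda$ is lowest in its orbit and there is no further state. Otherwise $L(z)=M(z)/M(z_1)$, where we set
$$(z_1,G_1)=\begin{cases}(2-z,\,-1)&\text{if }t(1-z)>0,\\(-z,\,+1)&\text{if }tz>0.\end{cases}$$
So $H_\emptyset$ has just two classes, one at $z$ in degree 0 and one at $z_1$ in degree 1. For $t>0$, eqn. (7.1) leaves one further state, at $z_1$ with ghost number $G_1$.

Now let $t<0$. Orbit points outside the interval between $z$ and $z_1$ are higher than $\lambda$, and carry nothing. Interior points are lower than $z_1$. The only wall which affects $z_1$ is the one reflecting it to $z$, namely $m=1$ or $m=0$. This again gives one state at $z_1$ with ghost number $G_1$.

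Let $z_+=\max(z,z_1)$. For every cut contained in $\Sigma_R$, this point carries one class of degree $g$, where $g=0$ if $z_+=z$ and $g=1$ otherwise. For an interior orbit point $y$, put $m_y=(y+z_+)/2$. Then $m_y\ge1$ and $m_y>y$.

We cross the walls $m=1,2,\dots$ in turn. We claim that $\mathcal H(y)$ vanishes until $m_y$ is crossed, and afterwards is one dimensional in degree $g-1$. Indeed, at the wall $m$ a point $y<m$ receives a contribution in eqn. (4.4) from $y'=2m-y>m$. If $y'>z_+$, the contribution is zero. If $y'$ is interior, it is zero by induction on $m$, since $m_{y'}>y'>m$. The only remaining case is $y'=z_+$, which means $m=m_y$. This proves the claim.

By eqn. (4.1), each interior point therefore carries two states, of ghost numbers $g-1$ and $g$. These numbers are $0$ and $G_1$.

**Theorem 3.** *When $W_\lambda$ is infinite, the relative physical states other than the one at $y=z$ are exactly the following. In the last two rows we exclude $t<0$, $z\in\{0,1\}$, where there are none.*

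| Matter weight | Level | Orbit points $y$ | States |
|---|---|---|---|
| $z\notin\mathbb Z$ | $t>0$ | $\lvert b\rvert>\lvert a\rvert$ | one, with $G=-{\rm sgn}(b)(\lvert b\rvert-\lvert a\rvert)$ |
| $z\notin\mathbb Z$ | $t<0$ | $\lvert b\rvert<\lvert a\rvert$ | one, with $G=0$ for $a-b$ even and $G=-{\rm sgn}(a)$ for $a-b$ odd |
| $z\in\mathbb Z$ | either sign | $y=z_1$ | one, with $G=G_1$ |
| $z\in\mathbb Z$ | $t<0$ | strictly between $z$ and $z_1$ | two, with $G=0$ and $G=G_1$ |

The spin $J_{r,s}$ of ref. [1] has $z=r/p$. For $1\le r\le p-1$ this is the case $a=0$ of the first row, where $G=-b$. The values $b=2l$ and $b=2l-1$ give $I=I_{-r-2lp,s}$ with $G=-2l$, and $I=I_{r-2lp,s}$ with $G=1-2l$. These are the states found there. On the boundary $r=p$ there are exactly two relative states, of ghost numbers 0 and 1.

The first cancelling pair can be seen by hand, at $k=-3$, $J=\frac12$ and $I=-\frac12$. Let $e_n,h_n,f_n$ be the Chevalley currents, $v_+$ the highest weight vector and $v_-=f_0v_+$. With $d=\sum_nc_{-n}e_n$ and $\{b_m,c_n\}=\delta_{m+n,0}$, one finds
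$$d\,\big(h_{-1}v_--f_{-1}v_++2b_{-1}c_0v_-\big)=-(k+3)\,c_{-1}v_+ .$$
At $k=-3$ the state in brackets becomes closed, and $c_{-1}v_+$ ceases to be exact.

## 8. Summary and Discussion

The spectrum of the G/G model has been determined for all regular irreducible highest weight matter representations, at all non-critical levels and for all simple groups. The Fock space of the gauge sector selects a polarization lying between $\hat{\mathfrak n}_+$ and $\hat{\mathfrak n}_-$. At those two ends the cohomology is given by the Kazhdan–Lusztig theorem, and the sequence (4.4) carries its parity property to every polarization in between. The counting formula and the complete reducibility of the Levi restriction both follow from this.

Several questions remain open. For singular weights, eqn. (4.4) still holds, but a reflection need not reverse the parity of the ghost number. The connecting maps are then not determined by parity, and we have computed the full answer only for $A_1^{(1)}$. At the critical level the imaginary roots can contribute in eqn. (4.3), and a different argument is needed. Finally, we have counted states but not computed their operator products. These would be needed for a comparison with the correlators of W gravity.

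## Appendix: Splitting of even complexes

The argument is of the kind used for abstract Kazhdan–Lusztig theories and for parity sheaves [23].

Consider the $\hat{\mathfrak l}$-modules of the level found in section 6 which have finite dimensional weight spaces and weights $\le\lambda$. Let $\Gamma$ be the finite set of $\nu\le\lambda$ with ${\rm ht}(\lambda-\nu)\le n$. Let $\mathcal A$ be the quotient of this category by the modules with no weight in $\Gamma$.

For $\nu\in\Gamma$, the functor $V\mapsto V_\nu$ is represented by a projective module with a finite Verma flag [24]. These projectives make $\mathcal A$ a highest weight category with poset $\Gamma$. Its standard and costandard objects are the Verma modules $\Delta(\nu)$ and their duals $\nabla(\nu)$. The complex $K$ is bounded in $\mathcal A$.

Truncating the Koszul resolution of $\mathbb C_\nu$ to weights $\le\lambda$, and inducing, gives a finite resolution of $\Delta(\nu)$ by these projectives. Together with duality, it shows that for $Z\in D^b(\mathcal A)$
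$${\rm Hom}(\Delta(\nu),Z[i])=H^i(\hat{\mathfrak n}^{\mathfrak l}_+,Z)_\nu,\qquad{\rm Hom}(Z[i],\nabla(\nu))=H_{-i}(\hat{\mathfrak n}^{\mathfrak l}_-,Z)_\nu^{\,*}.\tag{A.1}$$
We call $Z$ even if both groups vanish unless $\nu\in\Lambda$ and $i\equiv\epsilon(\nu)$.

The $\Delta(\sigma)$ form a full exceptional collection, with dual collection $\nabla(\sigma)$ [23]. Hence every $Z$ is an iterated extension of objects $\Delta(\sigma)[-j]$, each occurring $\dim{\rm Hom}(Z[j],\nabla(\sigma))$ times.

Let $Z\ne0$ be even, and let $\nu\in\Gamma$ be maximal among the weights of its cohomology. At this weight the groups (A.1) are $H^i(Z)_\nu$ and its dual. Choose $i$ with $H^i(Z)_\nu\neq0$. Then $\nu\in\Lambda$ and $i\equiv\epsilon(\nu)$, so $U=L_{\mathfrak l}(\nu)[-i]$ is even by section 6. A non-zero vector of $H^i(Z)_\nu$, and a functional not vanishing on it, give maps
$$\Delta(\nu)[-i]\xrightarrow{\ f\ }Z\xrightarrow{\ g\ }\nabla(\nu)[-i],\qquad gf\neq0 .$$

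Let $T$ be the cone of $\Delta(\nu)[-i]\to U$. The group ${\rm Hom}(T[j],\nabla(\sigma))$ vanishes for $\sigma=\nu$, and equals ${\rm Hom}(U[j],\nabla(\sigma))$ otherwise. So $T$ is an iterated extension of objects $\Delta(\sigma)[-j]$ with $\sigma\in\Lambda$ and $j\equiv\epsilon(\sigma)$.

Since $Z$ is even, ${\rm Hom}(\Delta(\sigma),Z[j+1])=0$ for all of these. Therefore ${\rm Hom}(T,Z[1])=0$, and $f$ factors through $U$. By the dual argument, $g$ factors through $U$ as well.

The composite $U\to Z\to U$ is non-zero, and so it is invertible. Thus $U$ is a direct summand of $Z$. The complement is even and its cohomology has smaller total length. By induction, $Z$ is a direct sum of objects $L_{\mathfrak l}(\nu)[-i]$ with $\nu\in\Lambda$ and $i\equiv\epsilon(\nu)$.

Applied to $K$, this shows that $V=H^i(K)$ is semisimple in $\mathcal A$ for every $n$. Consequently the submodules generated by singular vectors span $V$ in all weights of $\Gamma$, and their maximal proper submodules have no weight in $\Gamma$. Letting $n\to\infty$, we conclude that $V$ is a sum of irreducible highest weight modules. This completes the proof of Theorem 2.
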